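\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{real}{The Realization Theorem}
\newtheorem*{deltalemma}{$\Delta$-Lemma}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\VV}{\mathbb{V}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Mon}{\mathbf{C}}
\newcommand{\Lab}{\mathbf{L}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Functorial realization of conical monoids]{A functorial realization of conical commutative monoids in nonstable K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


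\begin{abstract}
The equivalence classes of idempotent matrices over a ring~$R$ form a conical commutative monoid~$\VV(R)$. By work of Bergman, Bergman and Dicks, and Ara and Goodearl, every conical commutative monoid arises in this way. Gillibert and Wehrung asked whether the ring can be made to depend functorially on the monoid. We prove that it can. Over any field there is a functor~$\Gamma$, defined on all conical commutative monoids and all their homomorphisms, such that $\VV\circ\Gamma$ is isomorphic to the identity. For monoids with an order-unit and homomorphisms preserving it, there is such a functor with values in unital hereditary algebras. Both functors preserve embeddings and directed colimits.

We also prove that every functorial realization sends the free commutative monoid on~$\aleph_1$ generators to a ring without any set of commuting local units. In particular, the known realization by Leavitt path algebras of separated graphs cannot be made functorial.
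\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\subsection{History of the problem}
For a ring~$R$, with or without unit, let~$\VV(R)$ be the commutative monoid of Murray--von~Neumann equivalence classes of idempotent matrices over~$R$. It is often called the \emph{nonstable K-theory} of~$R$. This monoid is \emph{conical}: a sum is zero only when all its terms are. No other restriction holds in general.

\begin{real}
Let~$K$ be a field. Every conical commutative monoid is isomorphic to~$\VV(R)$ for some $K$-algebra~$R$. If the monoid has an order-unit~$u$, then~$R$ can be taken unital and hereditary, with the class of~$1$ corresponding to~$u$.
\end{real}

Bergman proved this for finitely generated monoids \cite[Theorems~6.2 and~6.4]{Berg}. Bergman and Dicks extended it to all monoids with an order-unit \cite[page~315]{BeDi}. Ara and Goodearl obtained the general case by means of Leavitt path algebras of separated graphs \cite[Section~4]{ArGo}.

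These constructions all start from a presentation of the monoid, and they do not provide a compatible way of lifting monoid homomorphisms. Gillibert and Wehrung recorded the following question as open in \cite[Example~1-1.3]{GiWe}.

\begin{quote}
\emph{Is there a functor~$\Gamma$, from conical commutative monoids with monoid homomorphisms to rings with ring homomorphisms, such that $\VV\circ\Gamma$ is isomorphic to the identity functor?}
\end{quote}

The closest results that we know of are negative. Wehrung proved in~\cite{VLift} that no such functor takes its values in exchange rings, even if it is only defined on simplicial monoids with order-unit and on homomorphisms preserving the order-unit. For von~Neumann regular rings and for C*-algebras of real rank zero, he proved that this remains true when only embeddings are considered. On the positive side, the construction of~\cite{ArGo} is functorial in the separated graph, for a class of injective graph homomorphisms. This does not cover monoid homomorphisms that identify generators.

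We answer the question in the affirmative (Theorem~\ref{T:General}). We also obtain a functorial form of the unital statement (Theorem~\ref{T:Unital}). Consequently, every diagram of conical commutative monoids, of any shape and size, is the nonstable K-theory of a diagram of $K$-algebras.

\subsection{Labeled algebras}
Both theorems follow from a relative statement, Theorem~\ref{T:Relative}. A \emph{labeled algebra} is, roughly, a unital algebra~$R$ with a homomorphism from~$\VV(R)$ to a conical monoid~$M$ that sends no nonzero class to zero. We enlarge~$R$ functorially until this homomorphism becomes bijective.

The one deep ingredient is Bergman's computation of the effect on~$\VV$ of adjoining a universal idempotent or a universal isomorphism~\cite{Berg}. We perform all admissible adjunctions at once, including the redundant ones, as in Quillen's small object argument~\cite{Quil}. Two features allow arbitrary monoid homomorphisms to act. First, the adjunctions in which a label is zero are kept in a degenerate form. Second, idempotents with different labels are never required to be orthogonal. Giving up orthogonality in order to gain functoriality is a device used by Joachim~\cite{Joac} for C*-categories.

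\subsection{From $\Delta$-systems to failure of commuting local units}
The loss of orthogonality cannot be avoided. Theorem~\ref{T:NoUnits} states that, for every functor~$\Gamma$ as in the question, the ring associated with the free commutative monoid on~$\aleph_1$ generators has no set of commuting local units. The proof thins out a family of supports by the $\Delta$-Lemma and then applies a collapsing homomorphism. This technique appears in \cite[Section~4]{NonCoord}, where it is used to rule out Banaschewski functions. Finally, Proposition~\ref{P:PreNorm} shows that the unital theorem does not extend to homomorphisms that merely send the order-unit below the order-unit.

\section{Basic concepts}\label{S:Basic}

\subsection{Commutative monoids}
All monoids are commutative and written additively, and~$\NN$ is the monoid of non-negative integers. In a monoid~$M$, we write $x\leq y$ if $x+z=y$ for some $z\in M$. An element~$u$ is an \emph{order-unit} if every $x\in M$ satisfies $x\leq nu$ for some positive integer~$n$.

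We denote by~$\Mon$ the category of conical monoids and monoid homomorphisms. We denote by~$\Mon_1$ the category whose objects are the pairs $(M,u)$, with~$M$ conical and~$u$ an order-unit of~$M$, and whose morphisms $f\colon(M,u)\to(N,v)$ are the homomorphisms with $f(u)=v$. For $(M,u)$ in~$\Mon_1$, conicality gives the following alternative: either $M=\{0\}$, or $nu\neq0$ for all $n\geq1$.

\subsection{Nonstable K-theory}
Rings are associative. The zero ring counts as unital. Idempotent matrices $e\in R^{m\times m}$ and $e'\in R^{n\times n}$ are \emph{equivalent} if $e=st$ and $e'=ts$ for some $s\in R^{m\times n}$ and $t\in R^{n\times m}$. Replacing~$s$ by~$ese'$ and~$t$ by~$e'te$, we may then assume that
\begin{equation}\label{Eq:Equiv}
 s=ese'\,,\qquad t=e'te\,,\qquad st=e\,,\qquad ts=e'\,.
\end{equation}
The equivalence classes~$[e]$, added by block diagonal sum, form the conical monoid~$\VV(R)$. We have $[e]=0$ if and only if $e=0$. A ring homomorphism acts on matrices entry by entry. This makes~$\VV$ a functor, which preserves directed colimits. If~$R$ is unital, then~$\VV(R)$ is the monoid of isomorphism classes of finitely generated projective right $R$-modules, and~$[1]$ is an order-unit.

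\subsection{Bergman's constructions}
Throughout the paper, $K$ is a fixed field. Let~$R$ be a nonzero unital $K$-algebra. A \emph{cell} over~$R$ is a datum of one of the following two kinds. To \emph{attach} it is to form the indicated unital $K$-algebra~$R'$.
\begin{itemize}
\item[(I)] A positive integer~$n$. Then~$R'$ is obtained from~$R$ by freely adjoining the entries of an $n\times n$ matrix~$p$, subject to $p^2=p$.
\item[(II)] A pair $(e,e')$ of \emph{nonzero} idempotent matrices over~$R$. Then~$R'$ is obtained from~$R$ by freely adjoining the entries of two matrices~$s$ and~$t$, subject to~\eqref{Eq:Equiv}.
\end{itemize}
The new generators are only required to commute with~$K$. We shall use the following form of \cite[Theorems~5.1 and~5.2]{Berg}.

\begin{theorem}[Bergman]\label{T:Bergman}
For a cell of kind~\textup{(I)}, the monoid~$\VV(R')$ is obtained from~$\VV(R)$ by adjoining two generators $[p]$ and $[1-p]$, subject to the single relation $[p]+[1-p]=n[1]$. For a cell of kind~\textup{(II)}, it is the quotient of~$\VV(R)$ by the congruence generated by the relation $[e]=[e']$.
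\end{theorem}

\subsection{Set theory}
We need one standard fact, for which we refer to~\cite{Jech}.

\begin{deltalemma}
For every family $(S_\xi\mid\xi<\omega_1)$ of finite sets, there are an uncountable set $W\subseteq\omega_1$ and a finite set~$Z$ such that $S_\xi\cap S_\eta=Z$ for all distinct $\xi,\eta\in W$.
\end{deltalemma}

\section{Cellular extensions of algebras}\label{S:Cell}

\begin{definition}\label{D:Cell}
A homomorphism $R\to S$ of unital $K$-algebras is a \emph{cellular extension} if it is the composite of a well-ordered sequence $(R_\alpha\mid\alpha\leq\theta)$, with $R_0=R$ and $R_\theta=S$, in which each~$R_{\alpha+1}$ is obtained by attaching a cell to~$R_\alpha$, and colimits are taken at limit ordinals. The case $\theta=0$ is allowed.
\end{definition}

A composite of finitely many cellular extensions, or of an $\omega$-sequence of them, is cellular. The two lemmas of this section are known in substance (see \cite{Berg,BeDi,CuQu}). We include their short proofs.

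\begin{lemma}\label{L:Inj}
Every cellular extension is one-to-one.
\end{lemma}

\begin{proof}
It suffices to treat the attachment $R\to R'$ of one cell. In kind~(I), setting $p=0$ defines a retraction.

In kind~(II), let $e\in R^{m\times m}$ and $e'\in R^{n\times n}$. Choose an infinite cardinal $\kappa\geq\dim_KR$, and let~$X$ be the free left $R$-module of rank~$\kappa$. As~$e$ and~$e'$ are nonzero, the vector spaces $eX^m$ and $e'X^n$ both have dimension~$\kappa$. A linear isomorphism between them, together with its inverse, gives matrices~$s$ and~$t$ over~$\End_KX$ that satisfy~\eqref{Eq:Equiv}. Hence the embedding $R\to\End_KX$ factors through~$R'$.
\end{proof}

\begin{lemma}\label{L:Hered}
Every cellular extension~$A$ of~$K$ is left and right hereditary.
\end{lemma}

\begin{proof}
Let~$J$ be an ideal of a unital $K$-algebra~$B$, with $J^2=0$. We first prove that every unital homomorphism $A\to B/J$ lifts to~$B$. We construct the lifting by transfinite induction, one cell at a time. A cell of kind~(I) causes no difficulty, since idempotent matrices lift modulo~$J$.

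For a cell of kind~(II), denote again by~$e$ and~$e'$ the images over~$B$ of the two idempotent matrices, under the lifting constructed so far. Lift the two new matrices to matrices $s=ese'$ and $t=e'te$ over~$B$. The matrix $j:=e-st$ has its entries in~$J$, and $j=eje$. Put $t':=t(e+j)$. Then~$t'$ is congruent to~$t$ modulo~$J$, and
\[
 st'=(e-j)(e+j)=e\,.
\]
It follows that $e'-t's$ is idempotent. Its entries lie in~$J$, so it is zero. Thus~$s$ and~$t'$ satisfy~\eqref{Eq:Equiv}, and the lifting extends.

In particular, every square-zero extension of~$A$ splits, so the second Hochschild cohomology of~$A$ vanishes for all coefficients. Equivalently, the kernel~$\Omega$ of the multiplication map $A\otimes_KA\to A$ is a projective bimodule. The sequence $0\to\Omega\to A\otimes_KA\to A\to0$ splits as a sequence of left modules. Hence, for every right $A$-module~$X$, the sequence
\[
 0\longrightarrow X\otimes_A\Omega\longrightarrow X\otimes_KA\longrightarrow X\longrightarrow0
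\]
is exact, and it is a projective resolution of~$X$. The argument for left modules is symmetric.
\end{proof}

\section{A functorial completion of labeled algebras}\label{S:Lab}

\begin{definition}\label{D:Lab}
A \emph{labeled algebra} is a triple $(R,M,\varphi)$, where~$R$ is a unital $K$-algebra, $M$ is a conical monoid, and $\varphi\colon\VV(R)\to M$ is a homomorphism such that
\begin{itemize}
\item[(L1)] $\varphi(a)=0$ implies $a=0$, for each $a\in\VV(R)$;
\item[(L2)] $\varphi[1]$ is an order-unit of~$M$.
\end{itemize}
A \emph{morphism} from $(R,M,\varphi)$ to $(S,N,\psi)$ is a pair $(g,f)$, consisting of a unital $K$-algebra homomorphism $g\colon R\to S$ and a monoid homomorphism $f\colon M\to N$, such that $f\circ\varphi=\psi\circ\VV(g)$. We denote the resulting category by~$\Lab$.
\end{definition}

We stress that~$f$ may identify elements, and may send nonzero elements to zero. Directed colimits in~$\Lab$ are computed componentwise.

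Let $(R,M,\varphi)$ be a labeled algebra, and put $u:=\varphi[1]$. We consider two index sets:
\begin{align*}
 D&:=\{(n,x,y)\mid n\geq1,\ x,y\in M,\ x+y=nu\}\,,\\
 E&:=\{(e,e')\mid e,e'\text{ idempotent matrices over }R,\ \varphi[e]=\varphi[e']\}\,.
\end{align*}
Let~$R^\sharp$ be the unital $K$-algebra obtained from~$R$ by freely adjoining the entries of the following matrices.
\begin{itemize}
\item For each $d=(n,x,y)\in D$, an $n\times n$ matrix~$p_d$, subject to
\begin{equation}\label{Eq:pd}
 p_d^2=p_d\,,\qquad p_d=0\ \text{ if }x=0\,,\qquad p_d=1\ \text{ if }y=0\,.
\end{equation}
\item For each $c=(e,e')\in E$, matrices~$s_c$ and~$t_c$, subject to~\eqref{Eq:Equiv}.
\end{itemize}
Call $(n,x,y)\in D$ \emph{degenerate} if $x=0$ or $y=0$. Call $(e,e')\in E$ \emph{degenerate} if $\varphi[e]=0$.

\begin{lemma}\label{L:Sharp}
The canonical map $R\to R^\sharp$ is a cellular extension. There is a unique homomorphism $\varphi^\sharp\colon\VV(R^\sharp)\to M$ that extends~$\varphi$ along the canonical map $\VV(R)\to\VV(R^\sharp)$ and satisfies
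\begin{equation}\label{Eq:Labels}
 \varphi^\sharp[p_d]=x\quad\text{and}\quad\varphi^\sharp[1-p_d]=y\,,\qquad
 \text{for each }d=(n,x,y)\in D\,.
\end{equation}
Furthermore, $(R^\sharp,M,\varphi^\sharp)$ is a labeled algebra, and~$\VV(R^\sharp)$ is generated by the image of~$\VV(R)$ together with all the classes $[p_d]$ and $[1-p_d]$.
\end{lemma}

\begin{proof}
If $R=0$, then $M=\{0\}$ and $R^\sharp=0$, and there is nothing to prove. Suppose that $R\neq0$. Then $u\neq0$ by~(L1).

For a degenerate $d=(n,x,y)$, exactly one of~$x$ and~$y$ is zero, because $nu\neq0$. Hence~\eqref{Eq:pd} just defines~$p_d$ to be~$0$ or~$1$, and~\eqref{Eq:Labels} holds at~$d$ for every extension of~$\varphi$. For a degenerate $c=(e,e')$, condition~(L1) gives $e=0$ and $e'=0$, so~\eqref{Eq:Equiv} just defines~$s_c$ and~$t_c$ to be zero. Therefore, degenerate indices contribute nothing to~$R^\sharp$.

Well-order the non-degenerate indices and adjoin the corresponding matrices one index at a time. By Lemma~\ref{L:Inj} and induction, $R$ embeds into each intermediate algebra. In particular, the two matrices of a non-degenerate member of~$E$ remain nonzero there. Hence each step attaches a cell, and $R\to R^\sharp$ is cellular.

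We extend~$\varphi$ along this sequence by means of Theorem~\ref{T:Bergman}. At a step indexed by $(n,x,y)$, the assignment~\eqref{Eq:Labels} respects the only new relation, because $x+y=nu$. At a step indexed by $(e,e')$, the only new relation is respected because $\varphi[e]=\varphi[e']$. At limit stages we use the preservation of directed colimits by~$\VV$. The same induction proves the statement about generators, and this statement implies the uniqueness of~$\varphi^\sharp$.

Condition~(L2) is unchanged. To prove~(L1), write a nonzero $a\in\VV(R^\sharp)$ as a nonempty sum of images of nonzero elements of~$\VV(R)$ and of classes $[p_d]$ or $[1-p_d]$ with~$d$ non-degenerate. Each term has a nonzero image under~$\varphi^\sharp$. As~$M$ is conical, $\varphi^\sharp(a)\neq0$.
\end{proof}

\begin{lemma}\label{L:Funct}
The assignment $(R,M,\varphi)\mapsto(R^\sharp,M,\varphi^\sharp)$ extends to an endofunctor $(g,f)\mapsto(g^\sharp,f)$ of~$\Lab$, and the maps $R\to R^\sharp$ are natural. This functor preserves directed colimits. If~$g$ is a cellular extension and~$f$ is one-to-one, then~$g^\sharp$ is a cellular extension.
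\end{lemma}

\begin{proof}
Let $(g,f)\colon(R,M,\varphi)\to(S,N,\psi)$ be a morphism. Denote by~$D'$ and~$E'$ the index sets for its target. Since $f(\varphi[1])=\psi[1]$ and $f\circ\varphi=\psi\circ\VV(g)$, we obtain maps $D\to D'$ and $E\to E'$, namely
\[
 d=(n,x,y)\mapsto\bar d:=(n,f(x),f(y))\,,\qquad
 c=(e,e')\mapsto\bar c:=(g(e),g(e'))\,.
\]
If $x=0$, then $f(x)=0$, and likewise for~$y$. Thus the matrices $p_{\bar d}$, $s_{\bar c}$, $t_{\bar c}$ over~$S^\sharp$ satisfy all the relations imposed on $p_d$, $s_c$, $t_c$. Hence~$g$ extends to a unique homomorphism $g^\sharp\colon R^\sharp\to S^\sharp$ such that
\[
 g^\sharp(p_d)=p_{\bar d}\,,\qquad g^\sharp(s_c)=s_{\bar c}\,,\qquad g^\sharp(t_c)=t_{\bar c}\,.
\]
These formulas respect composition and identities. The homomorphisms $f\circ\varphi^\sharp$ and $\psi^\sharp\circ\VV(g^\sharp)$ agree on the generators listed in Lemma~\ref{L:Sharp}, so $(g^\sharp,f)$ is a morphism in~$\Lab$.

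Now consider a directed system in~$\Lab$. An index for its colimit involves finitely many elements and finitely many equations, so it comes from an index at some stage. Two indices that become equal in the colimit become equal at some stage. An index that is degenerate in the colimit becomes degenerate, in the same way, at some stage. Hence the defining presentation for the colimit is the colimit of the defining presentations. Together with the uniqueness in Lemma~\ref{L:Sharp}, this proves that directed colimits are preserved.

Finally, suppose that~$g$ is cellular and that~$f$ is one-to-one. We may assume that $R\neq0$. By Lemma~\ref{L:Inj}, the maps $D\to D'$ and $E\to E'$ are one-to-one, and they send non-degenerate indices to non-degenerate indices. The algebra~$S^\sharp$ is presented over~$R$ by the cells of~$g$ together with the non-degenerate members of $D'\cup E'$. We may adjoin these data in the following order: first those coming from $D\cup E$, which yields~$R^\sharp$; then the cells of~$g$, in their original order; and then the remaining members of $D'\cup E'$. Every idempotent matrix that occurs in a cell of kind~(II) is nonzero at the moment when it is used. Indeed, it is nonzero over~$S$, and~$S$ embeds into~$S^\sharp$. Therefore, $g^\sharp$ is cellular.
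\end{proof}

\begin{theorem}\label{T:Relative}
There are an endofunctor
\[
 (R,M,\varphi)\mapsto(\widehat R,M,\widehat\varphi)\,,\qquad(g,f)\mapsto(\widehat g,f)
\]
of~$\Lab$ and natural morphisms $(R,M,\varphi)\to(\widehat R,M,\widehat\varphi)$, equal to the identity on~$M$, with the following properties.
\begin{enumerate}
\item The map $\widehat\varphi\colon\VV(\widehat R)\to M$ is an isomorphism.
\item The map $R\to\widehat R$ is a cellular extension, and $\card\widehat R\leq\card R+\card M+\aleph_0$.
\item The functor preserves directed colimits.
\item If~$g$ is a cellular extension and~$f$ is one-to-one, then~$\widehat g$ is one-to-one.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $(R_0,\varphi_0):=(R,\varphi)$ and $(R_{k+1},\varphi_{k+1}):=(R_k^\sharp,\varphi_k^\sharp)$ for $k<\omega$. Let $(\widehat R,M,\widehat\varphi)$ be the colimit of this sequence. By Lemma~\ref{L:Funct}, this defines a functor that satisfies~(3). Statement~(2) follows from Lemma~\ref{L:Sharp} and a count of the generators. Under the assumptions of~(4), Lemma~\ref{L:Funct} shows that the map induced at each stage~$k$ is cellular. Hence it is one-to-one, and so is the colimit~$\widehat g$ of these maps.

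It remains to prove~(1). Let $x\in M$. By~(L2), there are $n\geq1$ and $y\in M$ such that $x+y=n\varphi[1]$. Then the idempotent matrix $p_{(n,x,y)}$ over~$R_1$ has label~$x$. Thus~$\widehat\varphi$ is surjective.

Let~$e$ and~$e'$ be idempotent matrices over~$\widehat R$ with $\widehat\varphi[e]=\widehat\varphi[e']$. For some~$k$, both are idempotent matrices over~$R_k$, and then $\varphi_k[e]=\varphi_k[e']$. By construction, they are equivalent over~$R_{k+1}$. Thus~$\widehat\varphi$ is one-to-one.
\end{proof}

\section{Right inverses of the nonstable K-theory functor}\label{S:Inverse}

We begin with monoids that have an order-unit.

\begin{theorem}\label{T:Unital}
There is a functor~$\Gamma_1$, from~$\Mon_1$ to the category of unital $K$-algebras and unital homomorphisms, with natural isomorphisms
\[
 \bigl(\VV(\Gamma_1(M,u)),[1]\bigr)\cong(M,u)\,.
\]
Each algebra $\Gamma_1(M,u)$ is left and right hereditary, and has cardinality at most $\card M+\card K+\aleph_0$. The functor~$\Gamma_1$ preserves embeddings and directed colimits.
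\end{theorem}

\begin{proof}
Let $(M,u)$ be an object of~$\Mon_1$. If $u\neq0$, associate with it the labeled algebra $(K,M,\varphi)$, where $\varphi\colon\VV(K)=\NN\to M$ sends~$n$ to~$nu$. If $u=0$, associate with it the labeled algebra formed by the zero ring and the zero monoid.

There is no morphism in~$\Mon_1$ from the zero monoid to a nonzero one. Hence this assignment extends to a functor $\Mon_1\to\Lab$, in a unique way that leaves the monoid homomorphisms unchanged. It preserves directed colimits, since the order-unit of a directed colimit is zero exactly when it is zero at some stage. It sends every embedding to a morphism whose algebra component is an identity map.

Compose it with the functor of Theorem~\ref{T:Relative}, and put $\Gamma_1(M,u):=\widehat R$. The isomorphisms~$\widehat\varphi$ send~$[1]$ to~$u$. They are natural by the definition of the morphisms in~$\Lab$. The algebra~$\widehat R$ is either zero or a cellular extension of~$K$, so it is hereditary by Lemma~\ref{L:Hered}. The other assertions follow from Theorem~\ref{T:Relative}.
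\end{proof}

We can now answer the question of Gillibert and Wehrung.

\begin{theorem}\label{T:General}
There is a functor~$\Gamma$, from~$\Mon$ to the category of $K$-algebras, such that $\VV\circ\Gamma$ is naturally isomorphic to the identity functor of~$\Mon$. Each~$\Gamma(M)$ is an ideal in a hereditary unital $K$-algebra, and has cardinality at most $\card M+\card K+\aleph_0$. The functor~$\Gamma$ preserves embeddings and directed colimits.
\end{theorem}

\begin{proof}
For a conical monoid~$M$, let~$M^\infty$ be obtained by adjoining a new element~$\infty$, with $x+\infty=\infty$ for all $x\in M^\infty$. Extend each homomorphism~$f$ to~$f^\infty$ by sending~$\infty$ to~$\infty$. Then $M\mapsto(M^\infty,\infty)$ is a functor from~$\Mon$ to~$\Mon_1$, and it preserves embeddings and directed colimits.

Put $A:=\Gamma_1(M^\infty,\infty)$, and identify~$\VV(A)$ with~$M^\infty$ by Theorem~\ref{T:Unital}. Say that an idempotent matrix over~$A$ is \emph{small} if its class belongs to~$M$. Let $I=\Gamma(M)$ be the two-sided ideal of~$A$ generated by the entries of all small idempotent matrices. For $f\colon M\to N$, the homomorphism $\Gamma_1(f^\infty)$ sends small idempotent matrices to small ones. Hence it restricts to a homomorphism $\Gamma(f)\colon\Gamma(M)\to\Gamma(N)$, and~$\Gamma$ is a functor.

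We claim that the natural map $\VV(I)\to\VV(A)=M^\infty$ is one-to-one, with range~$M$. If two idempotent matrices over~$I$ are equivalent over~$A$, then any~$s$ and~$t$ satisfying~\eqref{Eq:Equiv} have their entries in~$I$. This proves injectivity. The range contains~$M$ by the definition of~$I$.

Conversely, let~$e$ be an idempotent matrix over~$I$. Then $e=\sum_{j}a_je_jb_j$, for finitely many small idempotent matrices~$e_j$ and rectangular matrices~$a_j$ and~$b_j$ over~$A$. Thus $e=aqb$ for suitable matrices~$a$ and~$b$, where the block diagonal sum~$q$ of the~$e_j$ is small. Put $s:=eaq$ and $t:=qbe$. Then $st=e$, and $ts$ is an idempotent matrix such that $ts=q(ts)q$. Consequently,
\[
 [e]+[q-ts]=[ts]+[q-ts]=[q]\in M\,,
\]
so $[e]\neq\infty$. This proves the claim, and with it the natural isomorphism $\VV\circ\Gamma\cong\id$.

The bound on the cardinality and the preservation of embeddings are inherited from~$\Gamma_1$. In a directed colimit, every small idempotent matrix is the image of an idempotent matrix at some stage. The latter is small, because all the maps~$f^\infty$ fix~$\infty$. Hence~$\Gamma$ preserves directed colimits.
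\end{proof}

A \emph{diagram} in a category is a functor from a small category to it. Composing a diagram with~$\Gamma$ or~$\Gamma_1$ gives the following.

\begin{corollary}\label{C:Diagrams}
Every diagram in~$\Mon$ is isomorphic to the image under~$\VV$ of a diagram of $K$-algebras. Every diagram in~$\Mon_1$ is isomorphic to the image under $R\mapsto(\VV(R),[1])$ of a diagram of unital hereditary $K$-algebras.
\end{corollary}

For example, every action of a group on an object of~$\Mon_1$ is induced by an action on a hereditary algebra. We may also apply~$\Gamma_1$ to positive cones. For a unital ring~$R$, the group~$K_0(R)$ is the Grothendieck group of~$\VV(R)$, preordered by the image of~$\VV(R)$. This yields the next statement.

\begin{corollary}\label{C:K0}
There is a functor, from directed partially ordered abelian groups with order-unit and positive homomorphisms preserving the order-unit, to unital hereditary $K$-algebras, whose composite with $R\mapsto(K_0(R),[1])$ is isomorphic to the identity.
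\end{corollary}

\section{Two obstructions to stronger realizations}\label{S:Obstr}

A \emph{set of commuting local units} in a ring~$R$ is a set~$U$ of pairwise commuting idempotents such that every finite subset of~$R$ is contained in~$eRe$ for some $e\in U$ (cf. Abrams~\cite{Abra}). Suppose that $R=\bigoplus_{i,j}e_iRe_j$ for a family $(e_i)$ of pairwise orthogonal idempotents. Then the finite sums of distinct~$e_i$ form such a set. This applies to the Leavitt path algebra of any separated graph, the~$e_i$ being the vertices.

Denote by~$F$ the free commutative monoid with basis $(\varepsilon_\xi\mid\xi<\omega_1)$. For $x\in F$, let $\supp x$ be the finite set of those~$\xi$ for which the coefficient of~$\varepsilon_\xi$ in~$x$ is nonzero.

\begin{theorem}\label{T:NoUnits}
Let~$\Delta$ be a functor, from a full subcategory of~$\Mon$ containing~$\NN$ and~$F$ to the category of rings, such that $\VV\circ\Delta$ is naturally isomorphic to the inclusion functor. Then~$\Delta(F)$ has no set of commuting local units.
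\end{theorem}

\begin{proof}
We treat the natural isomorphism as an identification, and we put $R:=\Delta(F)$. Suppose that~$U$ is a set of commuting local units in~$R$.

Fix an idempotent matrix~$p$ over~$\Delta(\NN)$ with $[p]=1$. In particular, $p\neq0$. For $\xi<\omega_1$, let $\iota_\xi\colon\NN\to F$ be the homomorphism sending~$1$ to~$\varepsilon_\xi$, and put $p_\xi:=\Delta(\iota_\xi)(p)$. Choose $e_\xi\in U$ such that all the entries of~$p_\xi$ belong to $e_\xi Re_\xi$.

By the $\Delta$-Lemma, there are an uncountable set $W\subseteq\omega_1$ and a finite set~$Z$ such that
\[
 \supp[e_\xi]\cap\supp[e_\eta]=Z\,,\qquad\text{for all distinct }\xi,\eta\in W\,.
\]
Pick distinct $\xi,\eta\in W\setminus Z$. Since~$e_\xi$ and~$e_\eta$ commute, $e:=e_\xi e_\eta$ is idempotent. Furthermore, $[e]\leq[e_\xi]$ and $[e]\leq[e_\eta]$ in~$F$. It follows that $\supp[e]\subseteq Z$.

Let $f\colon F\to\NN$ be the homomorphism that sends~$\varepsilon_\xi$ and~$\varepsilon_\eta$ to~$1$, and every other basis element to~$0$. Put $g:=\Delta(f)$. Then $[g(e)]=f([e])=0$, so $g(e)=0$. On the other hand, $f\circ\iota_\xi=f\circ\iota_\eta=\id_\NN$, so $g(p_\xi)=g(p_\eta)=p$. Letting elements of~$R$ multiply matrices entry by entry, we obtain
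\[
 p=p^2=g(p_\xi p_\eta)=g(p_\xi e_\xi e_\eta p_\eta)=p\,g(e)\,p=0\,,
\]
a contradiction.
\end{proof}

\begin{corollary}\label{C:NoLeavitt}
No functor as in Theorem~\textup{\ref{T:General}} takes all its values among Leavitt path algebras of separated graphs, even if arbitrary ring homomorphisms are allowed between them.
\end{corollary}

The obstruction is caused by functoriality alone, since~$F$ itself is the nonstable K-theory of a direct sum of~$\aleph_1$ copies of~$K$.

Our last result concerns the morphisms allowed in Theorem~\ref{T:Unital}. A ring homomorphism between unital rings, if it is not required to preserve the unit, induces a monoid homomorphism that sends~$[1]$ below~$[1]$. It is therefore natural to consider the category~$\Mon_1^{\leq}$ that has the same objects as~$\Mon_1$, and whose morphisms $f\colon(M,u)\to(N,v)$ are the homomorphisms with $f(u)\leq v$.

\begin{proposition}\label{P:PreNorm}
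There is no functor~$\Delta$, from~$\Mon_1^{\leq}$ to unital rings with arbitrary ring homomorphisms, such that $\bigl(\VV(\Delta(M,u)),[1]\bigr)\cong(M,u)$ naturally.
\end{proposition}

\begin{proof}
Let~$N$ be the chain $0<a<b$, with the maximum as addition and with order-unit~$b$. Let $M:=\{0,a\}$, with order-unit~$a$. The inclusion $i\colon M\to N$ and the map $r\colon N\to M$ given by $r(0)=0$ and $r(a)=r(b)=a$ are morphisms in~$\Mon_1^{\leq}$, and $r\circ i=\id_M$.

Suppose that~$\Delta$ exists. Put $g:=\Delta(i)$, $h:=\Delta(r)$, and $e:=g(1)$. Then $h(e)=1$, whence
\[
 h(1)=h(1)h(e)=h(e)\,,
\]
that is, $h(1-e)=0$. On the other hand, $[e]=a$ and $[e]+[1-e]=b$, which forces $[1-e]=b$. Hence $[h(1-e)]=r(b)=a\neq0$, a contradiction.
\end{proof}

\begin{remark}\label{Rk:Open}
The proof of Theorem~\ref{T:NoUnits} uses the commutation of the idempotents~$e_\xi$ in an essential way. We do not know whether the functor of Theorem~\ref{T:General} can be chosen so that every finite subset of each~$\Gamma(M)$ lies in a corner $e\Gamma(M)e$, with no commutation required between the idempotents~$e$.
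\end{remark}

\end{document}
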